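\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

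\begin{document}

\title[UNIT GROUPS AND RANK-FOUR K3 SURFACES]
{UNIT GROUPS OF MATRIX ORDERS AND AUTOMORPHISMS OF RANK-FOUR K3 SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hashimoto and Oda that compare
automorphism groups of $K3$ surfaces of Picard rank four with congruence
subgroups of Bianchi groups. For every imaginary quadratic field $K$ and
every integer $m\geq2$, we show that a very general $K3$ surface $X_{K,m}$
polarized by the rescaled Hermitian lattice $\Herm_2(\OK)(m)$ satisfies
\[
    \Aut(X_{K,m})\cong\bigl(\Z I+m\Mat_2(\OK)\bigr)^\times/\{\pm I\}.
\]
The argument is the same for all fields and levels. It uses neither the
extended Bianchi group nor genus theory, and it does not split the
discriminant group into primary parts.

In particular, $\Aut(X_{K,2})$ is the projective principal congruence
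subgroup of level $2$ for every $K$. The index bound and the higher-level
realizations of Hashimoto and Oda follow by counting square roots of $\pm1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How close is the automorphism group of a projective variety to an arithmetic
group? This question goes back to Mazur~\cite[Section~7]{Mazur93}. For $K3$
surfaces the answer depends on the surface. Totaro~\cite{Tot12} found examples
of Picard rank four where even commensurability with an arithmetic group fails.
In the other direction, congruence subgroups of the modular group occur in rank
three, by work of Hashimoto and Lee~\cite{HL}, and congruence subgroups of
Bianchi groups occur in rank four, by work of Hashimoto and Oda~\cite{HO}. Our
aim is to derive the main results of the latter paper,
\cite[Theorems~1--3]{HO}, from one formula with an elementary proof.

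\medskip

We keep the notation of~\cite{HO}. Fix an imaginary quadratic field
$K\subset\C$ of discriminant $-D$, and write $\OK$ for its ring of integers.
The Hermitian matrices
\[
    S_K:=\Herm_2(\OK),\qquad (H,H):=2\det H,
\]
form an even lattice of signature $(1,3)$. For $m\geq2$, let $S_K(m)$ be the
same group with the form multiplied by $m$, and let $X_{K,m}$ be a very general
$S_K(m)$-polarized $K3$ surface. The Bianchi group
$\Bi_K:=\GL_2(\OK)/\OK^\times$ acts faithfully on $S_K$ by $H\mapsto MHM^\ast$.
It has the congruence subgroups
\begin{align*}
    \Bi_K(m)&:=\{[M]\mid M\in\GL_2(\OK)\text{ is scalar modulo }m\},\\
    P\Gamma_K(m)&:=\{[M]\mid M\in\GL_2(\OK),\ M\equiv I\bmod m\}.
\end{align*}
The automorphism group turns out to lie between them: it consists of the
classes of the matrices that are congruent to a \emph{rational integer} scalar.

\begin{introthm}\label{thm:main}
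Let $K$ be any imaginary quadratic field, let $m\geq2$, and consider the ring
$\cR_m:=\Z I+m\Mat_2(\OK)$. Then $\Aut(X_{K,m})$ acts faithfully on
$\NS(X_{K,m})=S_K(m)$, and, as subgroups of $O(S_K)$,
\[
    P\Gamma_K(m)\ \subseteq\ \Aut(X_{K,m})=\cR_m^\times/\{\pm I\}
    \ \subseteq\ \Bi_K(m).
\]
The automorphism given by $M\in\cR_m^\times$ multiplies the holomorphic
$2$-form by $\det M=\pm1$.
\end{introthm}

This contains \cite[Theorem~1(1)]{HO}, which is the inclusion
$\Bi_K\cap\Aut(X_{K,2N})\subseteq\Bi_K(2N)$ for $N$ odd and prime to $D$. It
also shows that the intersection with $\Bi_K$ can be dropped. At level two we
obtain the following consequence.

\begin{introthm}\label{thm:level-two}
For every imaginary quadratic field $K$, one has
$\Aut(X_{K,2})=P\Gamma_K(2)$.
\end{introthm}

The cases $K=\Q(i)$ and $K=\Q(\sqrt{-p})$ with $p$ prime are
\cite[Theorem~2]{HO}. At the higher levels treated in~\cite{HO}, both
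inclusions of Theorem~\ref{thm:main} have an explicit index.

\begin{introthm}\label{thm:indices}
Let $N\geq1$ be odd, with $\omega(N)$ distinct prime divisors, and let $\Sigma$
be the set of those that are congruent to $3$ modulo $4$.
\begin{enumerate}
    \item For every $K$,
    \[
        [\Aut(X_{K,2N}):P\Gamma_K(2N)]=
        \begin{cases}
            2^{\omega(N)}&\text{if }\Sigma=\varnothing,\\
            2^{\omega(N)-1}&\text{if }\Sigma\neq\varnothing.
        \end{cases}
    \]
    \item Suppose that $\gcd(2N,D)=1$. Let $s$ be the number of prime divisors
    of $N$ that split in $K$. Put $\kappa=1$ if $\Sigma$ is nonempty and all its
    members are inert in $K$, and $\kappa=0$ otherwise. Then
    \[
        [\Bi_K(2N):\Aut(X_{K,2N})]=2^{s+\kappa}\leq2^{\omega(N)}.
    \]
\end{enumerate}
\end{introthm}

The inequality in part~(2) is \cite[Theorem~1(2)]{HO}. If $N$ is a power of a
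prime $q\equiv3\pmod4$, part~(1) gives $\Aut(X_{K,2N})=P\Gamma_K(2N)$. This is
\cite[Theorem~3(1)]{HO}, without its hypotheses on $K$ and on the splitting of
$q$. If $D$ is odd, $N>1$, and all prime divisors of $N$ are inert and congruent
to $1$ modulo $4$, then $\Sigma=\varnothing$ and $s=\kappa=0$, so that
\[
    P\Gamma_K(2N)\subsetneq\Aut(X_{K,2N})=\Bi_K(2N).
\]
For $D>3$ prime, this is \cite[Theorem~3(2)]{HO}. The projective models and
geometric generators of \cite[Theorems~4 and~5]{HO} are a separate matter, which
we do not revisit.

\medskip

As in \cite{HL,HO}, we begin with the standard reduction by the Torelli theorem:
one must find the isometries that preserve the positive cone and act on the
discriminant group by a sign. Hashimoto and Oda then compute the action of
$\Bi_K$ one prime at a time. To deal with the remaining isometries, they use
Vinberg's description of the isometry group by the extended Bianchi group, count
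its cosets by genus theory, and exclude the cosets individually. The fields in
which $2$ ramifies require further calculations.

We never determine the full isometry group. The $\OK$-span of the dual lattice
$S_K^\vee$ is generated by $\Mat_2(\OK)$ and one more matrix, so the sign
condition amounts to two congruences (Lemma~\ref{lem:sign}). For an isometry
$H\mapsto MHM^\ast$ given by a \emph{complex} matrix $M$, suitably normalized,
the second congruence reads
\[
    M\overline M^{-1}\equiv I\pmod{m\sqrt{-D}}.
\]
This allows us to split $M$ into two real matrices whose entries lie in a cyclic
subgroup of $\R$. The determinant forces that subgroup to be $\Z$, and no ideal
class ever appears.

\medskip

The shape of the answer has close precedents. Hashimoto and Lee obtained the
group $(\Z I+m\Mat_2(\Z))^\times/\{\pm I\}$ in rank three by means of Clifford
algebras \cite[Proposition~1.4]{HL}. Krieg, Rodriguez and Wernz identified the
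discriminant kernel in $SO^+(S_K)$ with $\SL_2(\OK)/\{\pm I\}$
\cite[Corollary~2]{KRW}. For real quadratic fields, Hauffe-Waschb\"usch and
Krieg described the discriminant kernel of the rescaled lattice by the same
congruence to a rational integer scalar \cite[Corollary~2(b)]{HK}. The last two
results rest on the classification of the maximal discrete extension of
$\SL_2(\OK)$ and on a check of its Atkin--Lehner cosets; the splitting argument
above replaces both steps. The device of reading off products of entries of $M$
from its action on a basis is also used in the proofs of
\cite[Corollary~1]{KRW} and \cite[Theorem~1]{HK}. Our proof relies on none of
these results. The classical facts that it does need are stated in
Section~\ref{sec:preliminaries}.

\section{Preliminaries}\label{sec:preliminaries}

All $K3$ surfaces below are complex and projective. For a nondegenerate lattice
$S$, we write $S^\vee$ for its dual and $A_S:=S^\vee/S$ for its discriminant
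group. If $S$ has signature $(1,3)$, then $O^+(S)$ denotes the group of
isometries preserving each of the two components of
$\{x\in S\otimes\R\mid(x,x)>0\}$.

\begin{theorem}\label{thm:classical}
Let $X$ be a $K3$ surface, $S=\NS(X)$, and $T=S^\perp\subset H^2(X,\Z)$.
\begin{enumerate}
    \item The map $f\mapsto(f^{-1})^\ast$ is an isomorphism from $\Aut(X)$ onto
    the group of Hodge isometries of $H^2(X,\Z)$ that preserve the ample cone
    \cite[Chapter~15, Section~2]{Huy16}.
    \item If $S$ has no vector of square $-2$, the ample cone is a component of
    $\{x\in S\otimes\R\mid(x,x)>0\}$ \cite[Chapter~8, Section~1]{Huy16}.
    \item There is a group isomorphism $A_S\cong A_T$ such that
    $(g,h)\in O(S)\times O(T)$ extends to an isometry of $H^2(X,\Z)$ exactly when
    the actions of $g$ on $A_S$ and of $h$ on $A_T$ correspond
    \cite[Corollary~1.5.2 and Proposition~1.6.1]{Nik80}.
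\end{enumerate}
\end{theorem}

We use only two properties of the very general surface $X=X_{K,m}$: that
$\NS(X)=S_K(m)$, and that $\pm\id$ are the only Hodge isometries of $T$. Let us
recall why they hold. Every even lattice of signature $(1,3)$ embeds primitively
in the $K3$ lattice \cite[Corollary~2.9]{Mor84}. If $T$ is the orthogonal
complement, the periods fill a nonempty open subset of a smooth quadric in
$\mathbb P(T\otimes\C)=\mathbb P^{17}$. One of the two properties can fail only
if the period is orthogonal to a nonzero vector of $T$, or is an eigenvector of
an element of $O(T)\setminus\{\pm\id\}$. These conditions define countably many
proper linear subspaces, which a very general period avoids.

\begin{proposition}\label{prop:torelli}
Let $m\geq2$. Recording the actions on $\NS(X_{K,m})$ and on $T$ identifies
$\Aut(X_{K,m})$ with
\[
    \{(g,\eps)\in O^+(S_K)\times\{\pm1\}\mid(g-\eps)S_K^\vee\subseteq mS_K\}.
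\]
\end{proposition}

\begin{proof}
All squares in $S_K(m)$ are divisible by $2m$, so none equals $-2$. By
Theorem~\ref{thm:classical}, automorphisms therefore correspond to the pairs
$(g,\eps\id_T)$ such that $g\in O^+(S_K)$ acts by $\eps$ on
$A_{S_K(m)}=\frac1mS_K^\vee/S_K$.
\end{proof}

We also need the usual description of the real Lorentz group.

\begin{proposition}\label{prop:lorentz}
Fix $\eps\in\{\pm1\}$. Every isometry of the real quadratic space
$(\Herm_2(\C),\det)$ that preserves the cone of positive definite matrices has
one of the forms
\[
    H\longmapsto MHM^\ast,\qquad H\longmapsto MH^{t}M^\ast,
\]
where $M\in\GL_2(\C)$, $\det M=\eps$, and $M^\ast=\overline M^{\,t}$.
\end{proposition}

\begin{proof}
The maps $H\mapsto MHM^\ast$ with $M\in\SL_2(\C)$ are exactly the
cone-preserving isometries of determinant $1$. This is the classical double
cover $\SL_2(\C)\to SO^+(1,3)$, recalled for instance in \cite[Lemma]{KRW}.
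Transposition is a cone-preserving isometry of determinant $-1$. Finally,
replacing $M$ by $iM$ changes the sign of $\det M$ and leaves the isometry
unchanged.
\end{proof}

\section{Unit groups and automorphism groups}

\subsection{The Hermitian lattice}
Fix $m\geq2$. Write $\OK=\Z+\Z\tau$ and put $\delta:=\tau-\bar\tau$. Then
$\delta^2=-D$, $\bar\delta=-\delta$, and $x-\bar x\in\Z\delta$ for all
$x\in\OK$. Let $E_{ij}$ be the matrix units, and set
\[
    \cR:=\Mat_2(\OK),\qquad J:=E_{12}-E_{21}.
\]
For complex matrices and $c\in\OK$, the notation $Y\equiv Z\pmod c$ means
$Y-Z\in c\cR$. We extend every isometry of $S_K$ to a $\C$-linear map of
$S_K\otimes\C=\Mat_2(\C)$.

The following lemma is our only computation with the dual lattice.

\begin{lemma}\label{lem:sign}
Let $g\in O(S_K)$ and $\eps\in\{\pm1\}$. Then
$(g-\eps)S_K^\vee\subseteq mS_K$ if and only if
\begin{align}
    g(Z)&\equiv\eps Z\pmod m\quad\text{for all }Z\in\cR,\label{eq:level}\\
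    g(J)&\equiv\eps J\pmod{m\delta}.\label{eq:J}
\end{align}
If $g(Z)=MZM^\ast$ with $M\in\GL_2(\C)$ and $\det M=\eps$, then \eqref{eq:J} is
equivalent to
\begin{equation}\label{eq:real}
    M\overline M^{-1}\equiv I\pmod{m\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $P(z):=zE_{12}+\bar zE_{21}$. The lattice $S_K$ is the orthogonal sum of the
unimodular plane $\Z E_{11}+\Z E_{22}$ and $P(\OK)$, and
$(P(z),P(w))=-\Tr_{K/\Q}(z\bar w)$. The dual of $\OK$ for the trace form is
$\delta^{-1}\OK$. Hence $S_K^\vee$ has the basis
\[
    E_{11},\qquad E_{22},\qquad P(1/\delta)=\delta^{-1}J,\qquad
    P(\tau/\delta)=E_{12}+\bar\tau\,\delta^{-1}J,
\]
and its $\OK$-span is $\cR+\OK\,\delta^{-1}J$. The matrices in
$(g-\eps)S_K^\vee$ are Hermitian, so they lie in $mS_K$ if and only if they lie
in $m\cR$. By linearity, this holds if and only if $g-\eps$ maps
$\cR+\OK\,\delta^{-1}J$ into $m\cR$, which is the first assertion.

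Every $2\times2$ matrix $Y$ satisfies $YJY^t=(\det Y)J$. Taking $Y=\overline M$
gives $JM^\ast=\eps\overline M^{-1}J$, and so
$g(J)=\eps M\overline M^{-1}J$. Since $J\in\cR^\times$, the second assertion
follows.
\end{proof}

\subsection{The automorphism group of $X_{K,m}$}
We now solve these congruences.

\begin{theorem}\label{thm:lattice}
Let $g\in O^+(S_K)$ and $\eps\in\{\pm1\}$. Then
$(g-\eps)S_K^\vee\subseteq mS_K$ if and only if $g(Z)=MZM^\ast$ for some
$M\in\cR_m=\Z I+m\cR$ with $\det M=\eps$.
\end{theorem}

\begin{proof}
Suppose first that $g(Z)=MZM^\ast$, where $M=aI+mB$ with $a\in\Z$, $B\in\cR$ and
$\det M=\eps$. Then $a^2\equiv\eps\pmod m$, which gives \eqref{eq:level}. Also
$M-\overline M=m(B-\overline B)\in m\delta\cR$ and $\overline M^{-1}\in\cR$,
which gives \eqref{eq:real}. Lemma~\ref{lem:sign} now applies.

Conversely, assume \eqref{eq:level} and \eqref{eq:J}. Choose $M\in\GL_2(\C)$
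with $\det M=\eps$ that represents $g$ as in Proposition~\ref{prop:lorentz}.

\smallskip
\emph{Step 1: there is no transpose.}
Suppose that $g(Z)=MZ^tM^\ast$, and let $u,v$ be the columns of $M$. Then
$g(E_{11})=uu^\ast$ and $g(E_{12})=vu^\ast$. The first rows of these two
matrices are multiples of $u^\ast$, so together they form a matrix of
determinant $0$. By \eqref{eq:level}, that matrix is congruent to $\eps I$
modulo $m$. This is impossible for $m\geq2$. Hence $g(Z)=MZM^\ast$, and
\eqref{eq:real} holds.

\smallskip
\emph{Step 2: $M$ is integral.}
Let $\mathfrak a\subset\C$ be the $\OK$-module generated by the entries of $M$,
and put $L:=\mathfrak a\cap\R$. The $(k,l)$ entry of $g(E_{ij})$ is
$M_{ki}\overline{M_{lj}}$, and it lies in $\OK$ by \eqref{eq:level}. Thus
$x\bar y\in\OK$ for all $x,y\in\mathfrak a$. Since $\OK\cap\R=\Z$, we get
\begin{equation}\label{eq:products}
    xy\in\Z\qquad\text{for all }x,y\in L.
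\end{equation}

Write $M=A+m\tau B$ with real matrices $A$ and $B$, so that
$M-\overline M=m\delta B$. The complex conjugate of \eqref{eq:real} says that
$I-\overline MM^{-1}=m\delta C$ for some $C\in\cR$. Multiplying by $M$ on the
right, we find
\[
    B=CM,\qquad A=M-m\tau CM.
\]
So the entries of $A$ and $B$ lie in $\mathfrak a$ and, being real, in $L$.

In particular $L$ contains some $x\neq0$, and $L\subseteq x^{-1}\Z$ by
\eqref{eq:products}. Hence $L=r\Z$ for a real number $r>0$, and $r^2\in\Z$,
again by \eqref{eq:products}. Now $M/r\in\cR$, so
$\eps/r^2=\det(M/r)\in\OK\cap\R=\Z$. Therefore $r=1$, and $A,B\in\Mat_2(\Z)$.

\smallskip
\emph{Step 3: $M$ is an integer scalar modulo $m$.}
By Step~2, $M\equiv\overline M\equiv A\pmod m$. Put $a:=A_{11}\in\Z$. The
$(1,l)$ entry of $g(E_{1j})$ is then congruent to $aA_{lj}$, so
\eqref{eq:level} gives $aA\equiv\eps I\pmod m$. In particular
$a^2\equiv\eps\pmod m$, and multiplication by $\eps a$ yields
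$A\equiv aI\pmod m$. Thus $M\in\cR_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonreal element of $\Z+m\OK$ has absolute value at least $m\sqrt D/2>1$, so
the units of this ring are $\pm1$. Determinants of elements of $\cR_m$ lie in
$\Z+m\OK$, and $\cR_m$ is closed under taking adjugates. Hence
\[
    \cR_m^\times=\{M\in\cR_m\mid\det M=\pm1\},
\]
and the only scalar matrices in this group are $\pm I$.

For $M\in\GL_2(\OK)$, the map $g_M(Z):=MZM^\ast$ belongs to $O^+(S_K)$. It is
the identity exactly when $M$ is scalar: if $g_M=\id$, then $Z=I$ gives
$M^\ast=M^{-1}$, so $M$ is central. By Proposition~\ref{prop:torelli} and
Theorem~\ref{thm:lattice}, the homomorphism
\[
    \cR_m^\times\longrightarrow\Aut(X_{K,m}),\qquad M\longmapsto(g_M,\det M),
\]
is well defined and surjective. Both it and its composite with
$\Aut(X_{K,m})\to O(S_K)$ have kernel $\{\pm I\}$. This proves faithfulness and
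the equality $\Aut(X_{K,m})=\cR_m^\times/\{\pm I\}$. The holomorphic $2$-form
lies in $T\otimes\C$, where the action is by $\det M$. Finally, every element of
$\cR_m^\times$ is scalar modulo $m$, and if $M\in\GL_2(\OK)$ is congruent to $I$
modulo $m$, then $M$ and $M^{-1}$ both lie in $\cR_m$. This gives the two
inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level-two}]
If $M=aI+2B$ with $a\in\Z$ and $B\in\cR$ has determinant $\pm1$, then $a$ is
odd, so $M\equiv I\pmod2$. The first inclusion of Theorem~\ref{thm:main} is
therefore an equality.
\end{proof}

\subsection{Congruence subgroups of higher level}
It remains to compute the indices. For a commutative ring $F$, let
$\mu(F):=\{u\in F\mid u^2=\pm1\}$, a subgroup of $F^\times$. We regard $\Z/m$ as
a subring of $\OK/m$.

\begin{proposition}\label{prop:quotients}
For every $K$ and every $m\geq2$,
\[
    \Aut(X_{K,m})/P\Gamma_K(m)\cong\mu(\Z/m)/\{\pm1\}.
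\]
If $K\neq\Q(i)$, then also
\[
    \Bi_K(m)/\Aut(X_{K,m})\cong\mu(\OK/m)/\mu(\Z/m).
\]
\end{proposition}

\begin{proof}
Let $G$ be the group of matrices in $\cR$ that have determinant $\pm1$ and are
scalar modulo $m$. Taking that scalar defines a homomorphism
$\chi\colon G\to\mu(\OK/m)$. It is surjective: if $u\in\OK$ satisfies
$u^2=\eps+n$ with $\eps=\pm1$ and $n\in m\OK$, then the matrix
\[
    \begin{pmatrix}u&n\\-\eps n&u(1-\eps n)\end{pmatrix}\equiv uI\pmod m
\]
has determinant $(\eps+n)(1-\eps n)+\eps n^2=\eps$. We have
$\chi^{-1}(\mu(\Z/m))=\cR_m^\times$ and
$\chi^{-1}(\{\pm1\})/\{\pm I\}=P\Gamma_K(m)$. Together with
Theorem~\ref{thm:main}, this gives the first isomorphism.

If $K\neq\Q(i)$, then $\OK^\times$ is the product of $\{\pm1\}$ and a group of
odd order. So each class in $\Bi_K$ has a representative of determinant $\pm1$,
unique up to sign. Hence $\Bi_K(m)=G/\{\pm I\}$, and $\chi$ induces the second
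isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indices}]
We count the solutions of $u^2=1$ and $u^2=-1$ by the Chinese remainder theorem.
For an odd prime $\ell$ and $e\geq1$, Hensel's lemma gives the following
numbers.
\[
\begin{array}{l|c|c|c}
    \text{ring}&u^2=1&u^2=-1,\ \ell\equiv1\ (4)&u^2=-1,\ \ell\equiv3\ (4)\\
    \hline
    \Z/\ell^e&2&2&0\\
    \OK/\ell^e,\ \ell\text{ split}&4&4&0\\
    \OK/\ell^e,\ \ell\text{ inert}&2&2&2
\end{array}
\]
Indeed, $\OK/\ell^e$ is $(\Z/\ell^e)^2$ in the split case, and a local ring with
residue field $\mathbb F_{\ell^2}$ in the inert case. The ring $\Z/2$, and the
ring $\OK/2$ for odd $D$, are reduced of characteristic two. In them the two
equations coincide, and $u=1$ is the only solution.

For $N=1$, Proposition~\ref{prop:quotients} thus shows that both indices equal
$1$, as claimed. Let $N>1$, so that $1\neq-1$ modulo $2N$. Then
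\[
    |\mu(\Z/2N)|=
    \begin{cases}
        2^{\omega(N)+1}&\text{if }\Sigma=\varnothing,\\
        2^{\omega(N)}&\text{otherwise,}
    \end{cases}
\]
and dividing by $2$ proves~(1). If $\gcd(2N,D)=1$, then $K\neq\Q(i)$ and
\[
    |\mu(\OK/2N)|=
    \begin{cases}
        2^{\omega(N)+s+1}&\text{if no prime in }\Sigma\text{ splits},\\
        2^{\omega(N)+s}&\text{otherwise.}
    \end{cases}
\]
The ratio of the two orders is $2^{s+\kappa}$. When $\kappa=1$, some prime
divisor of $N$ is inert, so $s+\kappa\leq\omega(N)$ in all cases. This
proves~(2).
\end{proof}

\begin{remark}
The first quotient in Proposition~\ref{prop:quotients} does not involve $K$.
Whether $\Aut(X_{K,m})$ equals $P\Gamma_K(m)$ therefore depends on $m$ alone.
The splitting of primes in $K$ matters only for the comparison with $\Bi_K(m)$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{HL}
K.~Hashimoto and K.~Lee.
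\newblock Free automorphism groups of $K3$ surfaces with Picard number~$3$.
\newblock arXiv:2306.16147.

\bibitem{HO}
K.~Hashimoto and T.~Oda.
\newblock Bianchi groups and automorphisms of rank-four $K3$ surfaces.
\newblock arXiv:2606.22921.

\bibitem{HK}
A.~Hauffe-Waschb\"usch and A.~Krieg.
\newblock The Hilbert modular group and orthogonal groups.
\newblock arXiv:2112.11293.

\bibitem{Huy16}
D.~Huybrechts.
\newblock \emph{Lectures on $K3$ surfaces}.
\newblock Cambridge University Press, 2016.

\bibitem{KRW}
A.~Krieg, J.~Rodriguez, and A.~Wernz.
\newblock The maximal discrete extension of $SL_2(\mathcal O_K)$ for an
imaginary quadratic number field $K$.
\newblock arXiv:1811.08251.

\bibitem{Mazur93}
B.~Mazur.
\newblock On the passage from local to global in number theory.
\newblock \emph{Bull. Amer. Math. Soc. (N.S.)}, 29:14--50, 1993.

\bibitem{Mor84}
D.~R. Morrison.
\newblock On $K3$ surfaces with large Picard number.
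\newblock \emph{Invent. Math.}, 75:105--121, 1984.

\bibitem{Nik80}
V.~V. Nikulin.
\newblock Integral symmetric bilinear forms and some of their applications.
\newblock \emph{Math. USSR-Izv.}, 14:103--167, 1980.

\bibitem{Tot12}
B.~Totaro.
\newblock Algebraic surfaces and hyperbolic geometry.
\newblock In \emph{Current developments in algebraic geometry}, Math. Sci. Res.
Inst. Publ.~59. Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
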